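\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\cO}{\mathcal O}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\bu}{\mathbf u}
\newcommand{\bz}{\mathbf z}

\title{Quantization of copseudotriangular structures via twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

In \cite{EK3}, Etingof and Kazhdan reduced the quantization of Lie bialgebras
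of functions on a rational or elliptic curve with $n$ punctures to the case
$n=1$. The reduction rests on one general theorem (\cite{EK3}, Theorem 1.18,
completed by Proposition 1.22). In this note we give a simpler proof of it.

The theorem concerns a Lie bialgebra $\fa$ with a weak
$\partial$-copseudotriangular structure. This is a form
$\beta:\fa\ot\fa\to k((u))$ which plays the role of a classical r-matrix with
spectral parameter. Let $U_h$ be the quantization functor of \cite{EK1,EK2},
and $A$ the h-formal group of $U_h(\fa)$. The theorem says that $\beta$ has a
quantization $B:A\ot A\to k((u))[[h]]$, and that $B$ is left-nondegenerate
exactly when $\beta$ is. In the nondegenerate case it also says that $U_h$
takes $n$ copies of $\fa$ glued by $\beta$ to $n$ copies of $A$ glued by $B$.

The proof in \cite{EK3} maps the glued Lie bialgebras to the dual and to the
double of $\fa$, and then quantizes these maps. So it needs to know that $U_h$
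commutes with duals and doubles. The examples of interest are infinite
dimensional, and in that generality this is a substantial theorem, due to
Enriquez and Geer \cite{EG}; see the remark in the introduction to
\cite{EK6}. We know of no published proof which avoids this route.

The proof given here does not quantize a dual or a double, and has no
universal R-matrix in it. Its only inputs are Drinfeld's braided category and
the definition of $U_h$. There are two steps.

\smallskip
Step 1. The axioms of $\beta$ say that a certain skew-symmetric form on
$\fa^{\oplus n}$ is a twist. A twist gives an associative algebra $E$, and in
our case $E$ is the ordered product of $n$ copies of $A$.

\smallskip
Step 2. If $x$ and $y$ lie in an earlier and a later copy of $A$, then in $E$
\[
 yx=B(x_1,y_1)\,x_2y_2
\]
for some bilinear form $B$. This defines $B$. The hexagon relations and the
quantum Yang--Baxter equation are the associativity of $E$.
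\smallskip

The argument gives slightly more than \cite{EK3}. The gluing statement holds
for degenerate $\beta$ too, and so does the version of the theorem without
the word ``weak''.

The note is organized as follows. In Chapter 1 we attach algebras to twists.
Chapter 2 is the core of the proof; it has no spectral parameter. In Chapter 3
we insert the spectral parameter and obtain the theorem (Theorem
\ref{main}). In Appendix A we check, by two braid identities, that the Hopf
algebra used in the proof is the h-formal group of $U_h(\fa)$. No result of
\cite{EK3} is used in the proof.

\begin{remark}
The construction of Chapter 1 is due to \v Severa (\cite{Se}, Theorem 1 and
Remark 10), and we use it in the function algebra form of Pulmann and
\v Severa \cite{PS}. Twists were quantized earlier by Enriquez and Halbout
\cite{EH}. A comparison of \v Severa's construction with $U_h$, on the side of
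enveloping algebras, is in \cite{ATL}, Section 8. Twists of direct sums built
from r-matrices were studied by Lu and Mouquin \cite{LM}. The opposite passage
to ours, from quantum R-matrices to twists of tensor powers, is developed in
\cite{BGL}. The idea of reading a pairing from a Galois object over a tensor
product of Hopf algebras goes back to Kreimer and Schauenburg \cite{Sch}. What
we add is the observation that together these ideas prove the theorem of
\cite{EK3}.
\end{remark}

\section{Algebras associated to twists}

We fix a field $k$ of characteristic zero and a Lie associator $\Phi$ over
$k$. In Chapters 1 and 2, $R$ is a commutative $k$-algebra, and Lie bialgebras
are free $R$-modules of any rank. We write $\delta(x)=x'\ot x''$ and
$\Delta(x)=x_1\ot x_2$, with summation understood. Tensor products of spaces
of power series are completed.

\subsection{The Drinfeld category}

Let $\fc$ be a Lie bialgebra, $\fg=\operatorname{Hom}_R(\fc,R)$, and
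$\fd=\fc\oplus\fg$ the classical double. Its invariant form satisfies
$\langle[\xi,\eta],x\rangle=\xi(x')\eta(x'')$ for $\xi,\eta\in\fg$,
$x\in\fc$. A dimodule is a complete $\fd$-module $V$ on which $\fc$ and $\fg$
act through continuous maps $\fc\ot V\to V$ and $V\to\fc\ot V$. If $e_a$ is a
basis of $\fc$ and $e^a\in\fg$ are the coordinate functions, then
$\Omega=\sum(e_a\ot e^a+e^a\ot e_a)$ acts on the tensor product of any two
dimodules.

Allow morphisms to be power series in $h$. By Drinfeld \cite{Dr2}, dimodules
then form a braided tensor category, with associativity isomorphism
$\Phi(h\Omega_{12},h\Omega_{23})=1+O(h^2)$ and braiding
$\gamma=\sigma e^{-h\Omega/2}$, where $\sigma$ is the permutation (see
\cite{EK1}, Chapter 7, and \cite{EK2}, Section 1.4). We omit associativity
isomorphisms from formulas. If $V,W$ are algebras in this category, so is
$V\ot W$, with product $(m\ot m)(1\ot\gamma\ot1)$.

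Put $I(V)=V^{\fg}[[h]]$. Every term of $\Omega$ has a factor in $\fg$, so
$\Omega$ kills $V^\fg\ot W^\fg$. Thus, on tensor products of invariants,
$\Phi$ acts trivially and $\gamma$ acts as $\sigma$. In particular, $I$ takes
algebras to algebras, and for two algebras the map
$I(V)\ot I(W)\to I(V\ot W)$ is a homomorphism.

\subsection{Twists}

Let $t$ be a skew-symmetric form on $\fc$, and $t_x=t(x,\cdot)\in\fg$. The
graph $L_t=\{x+t_x\}$ is its own orthogonal complement in $\fd$. So it is a
Lie subalgebra if and only if the alternating form
\begin{equation}\label{twist}
 \langle[x+t_x,y+t_y],z+t_z\rangle
 =\sum_{\rm cyclic}\bigl(t(z,[x,y])+t(x,z')\,t(y,z'')\bigr)
\end{equation}
vanishes. In this case $t$ is called a twist. Replacing $\fc$ by $L_t$ in the
Manin triple gives a new Lie bialgebra $\fc_t$ on the space $\fc$, with the
old cobracket and the bracket
\begin{equation}\label{ct}
 [x,y]_t=[x,y]-t(x,y')\,y''-t(x',y)\,x''.
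\end{equation}
The Lie bialgebras $\fc$ and $\fc_t$ have the same $\fd$, $\fg$ and $\Omega$,
hence the same Drinfeld category.

Let $\cO=\prod_{j\ge0}S^j\fc$ be the algebra of functions on the formal group
$G=\exp\fg$. Denote by $\eps(f)$ and $df\in\fc$ the constant and linear terms
of $f\in\cO$. The identification of $G$ with the homogeneous space
$\exp\fd/\exp L_t$ makes $\cO$ a dimodule, which we call $\cO_t$. (It is the
module $M_+^*$ of \cite{EK1,EK2} for $\fc_t$.) Here $\fd$ acts by derivations
and $\fg$ by left translations. Explicitly,
\begin{equation}\label{action}
 (Xf)(p)=-\langle \operatorname{Ad}_{p^{-1}}X,\ y+t_y\rangle,
 \qquad X\in\fd,\ p\in G,
\end{equation}
where $y\in\fc$ is the differential of $q\mapsto f(pq)$ at $q=1$. At $p=1$
this gives $\eps(\xi f)=-\xi(df)$ and $\eps(xf)=t(x,df)$. So for two twists
$s,t$ we have
\begin{equation}\label{omega}
 (\eps\ot\eps)\,\Omega(f\ot g)=(t-s)(df,dg),\qquad f\in\cO_t,\ g\in\cO_s.
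\end{equation}

\begin{lemma}\label{comm}
With its usual product $m$, $\cO_t$ is a commutative algebra in the Drinfeld
category.
\end{lemma}

\begin{proof}
A $\fg$-map to $\cO$ is determined by its composition with $\eps$. Hence
$m\Omega=0$ by \eqref{omega}. It follows that $m\gamma=m$, and that the triple
product is unchanged by composition with $\Phi$.
\end{proof}

\subsection{The algebras $H(s,t)$}

For twists $s,t$ define the associative algebra
\[
 H(s,t)=I(\cO_s\ot\cO_t).
\]
Its elements are the functions $f(p^{-1}q)$ on $G\times G$, with
$f\in\cO[[h]]$. So we identify $H(s,t)$ with $\cO[[h]]$. Modulo $h$ its
product is the usual one.

We say that a map is \emph{universal} if each of its homogeneous components,
in each order in $h$, is a finite $k$-linear combination of compositions of
the bracket, the cobracket, the given bilinear forms and permutations, and
this combination does not depend on $\fc$. Universal maps commute with
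change of $R$, and with homomorphisms of Lie bialgebras which preserve the
given forms.

\begin{proposition}\label{H}
{\rm(i)} For any twists $s,w,t$ there is an algebra homomorphism
\[
 \Delta:H(s,t)\to H(s,w)\ot H(w,t).
\]
These maps are coassociative, and make $H(t,t)$ a Hopf algebra with counit
$\eps$ which deforms $\cO$.

{\rm(ii)} In $H(s,t)$ one has
$\eps(fg)=\eps(f)\eps(g)+\frac h2(t-s)(df,dg)+O(h^2)$.

{\rm(iii)} The products and the maps $\Delta$ are universal.
\end{proposition}

\begin{proof}
(i) Multiplication of the two middle factors gives a map
\[
 \kappa:H(s,w)\ot H(w,t)\to I(\cO_s\ot\cO_w\ot\cO_t).
\]
It is a homomorphism because $\cO_w$ is commutative. Modulo $h$ it sends
$f\ot g$ to $f(p^{-1}q)g(q^{-1}r)$, so it is bijective. Define $\Delta$ as
insertion of $1$ in the middle, followed by $\kappa^{-1}$. Under the
analogous bijection for four factors, both iterates of $\Delta$ become
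insertion of $1\ot1$, which proves coassociativity. On $H(t,t)$, $\eps$ is the
homomorphism $m:I(\cO_t\ot\cO_t)\to I(\cO_t)=R[[h]]$. It is a counit since
$1\ot\eps=(1\ot m)\kappa$ and $\eps\ot1=(m\ot1)\kappa$. An antipode exists
because it exists modulo $h$.

(ii) The coefficient of $h$ is $-\frac12(\eps\ot\eps)\Omega(f\ot\check g)$,
where $f\in\cO_t$ and $\check g(p)=g(p^{-1})\in\cO_s$. Apply \eqref{omega},
with $d\check g=-dg$.

(iii) The Campbell--Hausdorff series and the action \eqref{action} are
universal. Everything else is composed from them and from $m$, $\Phi$,
$\gamma$. Since $\Omega$ lowers the degree by at most two, each component
involves finitely many terms.
\end{proof}

Put $A(\fc)=H(0,0)$. Then $H(t,t)=A(\fc_t)$. Recall that the quantized
universal enveloping (QUE) algebra of an h-formal group with maximal ideal
$\fm$ is the $h$-adic completion of $\sum h^{-j}\fm^j$ (\cite{Dr1}, Section 7).

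\begin{proposition}\label{compare}
If $R$ is a field, then $A(\fc)$ is the h-formal group of $U_h(\fc)$. That is,
its QUE algebra is isomorphic to $U_h(\fc)$, compatibly with homomorphisms and
derivations of Lie bialgebras. For $f\in\ker\eps$, the image of $f/h$ is $df$
modulo $h$.
\end{proposition}

The proof is in Appendix A.

\section{Quantization of systems of pairings}

\subsection{The twist associated to a system}

Let $\fc_1,\dots,\fc_n$ be Lie bialgebras over $R$.

\begin{definition}
A system of pairings is a collection of forms
$\beta_{ij}:\fc_i\ot\fc_j\to R$, $i<j$, such that each $\beta=\beta_{ij}$
satisfies
\begin{equation}\label{pair}
 \beta([x,y],z)=\beta(x,z')\beta(y,z''),\qquad
 \beta(x,[z,y])=\beta(x',y)\beta(x'',z),
\end{equation}
and for $x\in\fc_i$, $y\in\fc_j$, $z\in\fc_l$, $i<j<l$, one has the classical
Yang--Baxter equation
\begin{equation}\label{cybe}
 \beta_{ij}(x',y)\beta_{il}(x'',z)+\beta_{ij}(x,y')\beta_{jl}(y'',z)
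 +\beta_{il}(x,z')\beta_{jl}(y,z'')=0.
\end{equation}
\end{definition}

Let $\fc=\fc_1\oplus\dots\oplus\fc_n$ be the direct sum of Lie bialgebras. Let
$\tau$ be the skew-symmetric form on $\fc$ which is zero on each $\fc_i$ and
equals $\beta_{ij}$ on $\fc_i\ot\fc_j$ for $i<j$.

\begin{lemma}
The form $\tau$ is a twist.
\end{lemma}

\begin{proof}
If $x,y,z$ lie in one summand, every term of \eqref{twist} is zero. If exactly
two of them lie in one summand, only one of the three cyclic terms survives,
and it vanishes by \eqref{pair}. If they lie in three different summands,
\eqref{twist} is the left side of \eqref{cybe}.
\end{proof}

By \eqref{ct}, the $\fc_i$ are Lie subbialgebras of $\fc_\tau$, and in
$\fc_\tau$
\begin{equation}\label{glue}
 [y,x]=\beta_{ij}(x,y')\,y''+\beta_{ij}(x',y)\,x'',\qquad
 x\in\fc_i,\ y\in\fc_j,\ i<j.
\end{equation}

\subsection{Quantization}

Put $A_i=A(\fc_i)$.

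\begin{theorem}\label{core}
For any system of pairings there are continuous forms
$B_{ij}:A_i\ot A_j\to R[[h]]$, $i<j$, with the following properties.

{\rm(i)} $B_{ij}$ is universal and depends only on $\fc_i,\fc_j,\beta_{ij}$.
Moreover,
\begin{equation}\label{limit}
 B_{ij}(x,y)=\eps(x)\eps(y)+h\beta_{ij}(dx,dy)+O(h^2).
\end{equation}

{\rm(ii)} Each $B=B_{ij}$ satisfies $B(1,y)=\eps(y)$, $B(x,1)=\eps(x)$, and
\begin{equation}\label{hex}
 B(xy,z)=B(x,z_1)B(y,z_2),\qquad B(x,zy)=B(x_1,y)B(x_2,z).
\end{equation}

{\rm(iii)} For $x\in A_i$, $y\in A_j$, $z\in A_l$, $i<j<l$,
\begin{equation}\label{qybe}
 B_{ij}(x_1,y_1)B_{il}(x_2,z_1)B_{jl}(y_2,z_2)
 =B_{jl}(y_1,z_1)B_{il}(x_1,z_2)B_{ij}(x_2,y_2).
\end{equation}

{\rm(iv)} The $A_i$ are Hopf subalgebras of $A(\fc_\tau)$, multiplication
$A_1\ot\dots\ot A_n\to A(\fc_\tau)$ is bijective, and in $A(\fc_\tau)$
\begin{equation}\label{cross}
 B_{ij}(x_1,y_1)\,x_2y_2=y_1x_1\,B_{ij}(x_2,y_2),\qquad
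 x\in A_i,\ y\in A_j,\ i<j.
\end{equation}
\end{theorem}

\begin{proof}
We use the three algebras
\[
 A(\fc)=H(0,0),\qquad E=H(\tau,0),\qquad A(\fc_\tau)=H(\tau,\tau).
\]
Both $0$ and $\tau$ restrict to zero on $\fc_i$. So by Proposition
\ref{H}(iii), $A_i$ is a subalgebra in each of the three, and all the maps
$\Delta$ restrict to the coproduct of $A_i$. Multiplication from
$A_1\ot\dots\ot A_n$ to each of the three is bijective, since it is so modulo
$h$.

In $A(\fc)$ the subalgebras $A_i$ commute with each other. Indeed, the
projections $\fc\to\fc_i$ give homomorphisms $p_i:A(\fc)\to A_i$. The
homomorphism $(p_1\ot\dots\ot p_n)\Delta^{(n)}$ maps $A_i$ identically to the
$i$-th tensor factor, so it is inverse to multiplication.

Let $\theta:E\to A(\fc)$ be the linear bijection which sends every ordered
product of elements of $A_1,\dots,A_n$ to the same product computed in
$A(\fc)$. Put $\lambda=\eps\theta$, and define
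\[
 B_{ij}(x,y)=\lambda(yx),\qquad x\in A_i,\ y\in A_j,\ i<j.
\]
For $\Delta:E\to E\ot A(\fc)$ we have $(\lambda\ot1)\Delta=\theta$, as one
sees on ordered products. Hence
$\theta(yx)=\lambda(y_1x_1)\,y_2x_2=B_{ij}(x_1,y_1)\,x_2y_2$ in $A(\fc)$.
In other words,
\begin{equation}\label{rule}
 yx=B_{ij}(x_1,y_1)\,x_2y_2\qquad\text{in }E.
\end{equation}

(i) The construction is universal. It commutes with the inclusion
$\fc_i\oplus\fc_j\subset\fc$, so $B_{ij}$ depends only on the stated data.
Next, $B_{ij}(x,y)-\eps(x)\eps(y)=\lambda(yx-xy)$. As $yx-xy\in hE$ and
$\lambda=\eps+O(h)$, Proposition \ref{H}(ii) shows that this is
$h\tau(dx,dy)+O(h^2)$.

(ii), (iii) The values at $1$ are clear. Bring both sides of $z(yx)=(zy)x$ to
ordered form using \eqref{rule}, and apply $\lambda$. If $x,y\in A_i$ and
$z\in A_j$, we get $B(yx,z)=B(y,z_1)B(x,z_2)$. If $x\in A_i$ and
$y,z\in A_j$, we get $B(x_1,y)B(x_2,z)=B(x,zy)$. If $x\in A_i$, $y\in A_j$,
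$z\in A_l$, then
\begin{align*}
 z(yx)&=B_{ij}(x_1,y_1)B_{il}(x_2,z_1)B_{jl}(y_2,z_2)\,x_3y_3z_3,\\
 (zy)x&=B_{jl}(y_1,z_1)B_{il}(x_1,z_2)B_{ij}(x_2,y_2)\,x_3y_3z_3,
\end{align*}
and we get \eqref{qybe}.

(iv) Only \eqref{cross} remains. Apply to \eqref{rule} the homomorphism
$\Delta:E\to A(\fc_\tau)\ot E$, and then $1\ot\lambda$.
\end{proof}

\section{Copseudotriangular structures}

\subsection{Definitions}

We recall the definitions of \cite{EK3}, Sections 1.3--1.7. Let $\fa$ be a Lie
bialgebra over $k$ with a derivation $\partial$, and $\alpha_u=e^{u\partial}$.

\begin{definition}
A $\partial$-copseudotriangular structure on $\fa$ is a form
$\beta:\fa\ot\fa\to k((u))$ which satisfies \eqref{pair} and
\begin{gather}
 \beta(\alpha_vx,y)(u)=\beta(x,\alpha_{-v}y)(u)=\beta(x,y)(u+v),\label{shift}\\
 [y,\alpha_ux]=\beta(x,y')(u)\,y''+\beta(x',y)(u)\,\alpha_ux''.\label{strong}
\end{gather}
For a weak structure, \eqref{strong} is required only after applying
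$\beta(\cdot,z)(v)$, for all $z\in\fa$.
\end{definition}

Let $A$ be the h-formal group of $U_h(\fa)$. We denote the derivation
$U_h(\partial)$ again by $\partial$.

\begin{definition}
A $\partial$-copseudotriangular structure on $A$ is a form
$B:A\ot A\to k((u))[[h]]$, equal to $\eps\ot\eps$ modulo $h$, which satisfies
Theorem \ref{core}(ii), equation \eqref{shift}, and
\begin{equation}\label{qstrong}
 B(x_1,y_1)(u)\,\alpha_u(x_2)\,y_2=y_1\,\alpha_u(x_1)\,B(x_2,y_2)(u).
\end{equation}
For a weak structure, \eqref{qstrong} is required only after applying
$B(\cdot,z)(v)$, for all $z\in A$. The form $B$ is a quantization of $\beta$
if \eqref{limit} holds.
\end{definition}

A form is left-nondegenerate if its left kernel is zero.

Take $n$ copies of $\fa$ over $F_n=k((u_1))\dots((u_n))$. The Lie bialgebra
$\fa^n_\bu$ is their sum, with the mixed brackets \eqref{glue} for
$\beta_{ij}=\beta(u_i-u_j)$. The Hopf algebra $A^n_\bu$ is generated by $n$
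copies of $A$ over $F_n$, with the relations \eqref{cross} for
$B_{ij}=B(u_i-u_j)$.

Let $\Sigma$ be a connected one-dimensional algebraic group, $u$ an additive
formal parameter at its origin, and $\Gamma\subset\Sigma$ a finite set. Let
$\bz=(z_1,\dots,z_n)$ be $k$-points with $z_i-z_j\notin\Gamma$ for $i\ne j$.
If the values of $\beta$ and $B$ are regular functions on
$\Sigma\setminus\Gamma$, one defines $\fa_\bz$ and $A_\bz$ over $k$ in the
same way, with $z_i-z_j$ in place of $u_i-u_j$.

\subsection{The main theorem}

\begin{theorem}\label{main}
Any weak $\partial$-copseudotriangular structure $\beta$ on $\fa$ has a
quantization $B$ which is a weak $\partial$-copseudotriangular structure on
$A$ and has the following properties.

{\rm(i)} $B$ is left-nondegenerate if and only if $\beta$ is.

{\rm(ii)} If $\beta$ is a $\partial$-copseudotriangular structure, so is $B$.

{\rm(iii)} $U_h(\fa^n_\bu)$, with its $n$ Hopf subalgebras $U_h(\fa)$, is the
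QUE algebra of $A^n_\bu$.

{\rm(iv)} If $\beta$ takes values in $k[\Sigma\setminus\Gamma]$, then $B$
takes values in $k[\Sigma\setminus\Gamma][[h]]$, and $U_h(\fa_\bz)$ is the QUE
algebra of $A_\bz$.
\end{theorem}

\begin{remark}
The statement of Theorem 1.18 in \cite{EK3} omits ``weak'' in its conclusion,
but a weak structure is what is constructed there. The word is needed:
$\beta=0$ on a nonabelian $\fa$ is a weak structure which violates
\eqref{strong}, the quasiclassical limit of \eqref{qstrong}.
\end{remark}

\begin{proof}
By Proposition \ref{compare}, $A=A(\fa)$. Put $K=k((u))$, and write $\fa_R$ for
$\fa\ot R$. Apply Theorem \ref{core} to $\fc_1=\fc_2=\fa_K$,
$\beta_{12}=\beta$, and let $B$ be the restriction of $B_{12}$ to $A\ot A$.
It satisfies \eqref{limit} and Theorem \ref{core}(ii).

Over $K[v]/(v^N)$, the pairs of automorphisms $(\alpha_v,1)$ and
$(1,\alpha_{-v})$ pull $\beta(u)$ back to $\beta(u+v)$. By universality they
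pull $B(u)$ back to $B(u+v)$. As $N$ is arbitrary, $B$ satisfies
\eqref{shift}.

Apply $\beta(\cdot,z)(v)$ to \eqref{strong}, and expand using \eqref{pair} and
\eqref{shift}. The result is \eqref{cybe} for
\begin{equation}\label{three}
 \beta_{12}=\beta(u),\qquad\beta_{13}=\beta(u+v),\qquad\beta_{23}=\beta(v).
\end{equation}
So \eqref{three} is a system of pairings over $k((v))((u))$. By universality
its quantization is $B(u)$, $B(u+v)$, $B(v)$. Now apply $B(\cdot,z)(v)$ to
\eqref{qstrong}, and expand using \eqref{hex} and \eqref{shift}. The result is
\eqref{qybe} for these three forms. Thus $B$ is a weak
$\partial$-copseudotriangular structure.

Property (i) is proved in Section 3.3.

(ii) Take $n=2$ as above, and define a $K$-linear map
$\varphi:\fc_\tau\to\fa((u))$ by $\varphi(x,y)=\alpha_ux+y$. By \eqref{glue}
and \eqref{strong}, its tensor powers $\fc_\tau^{\ot j}\to\fa^{\ot j}((u))$
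commute with brackets and cobrackets. So they intertwine the universal
products of $A(\fc_\tau)$ and $A$. They send \eqref{cross} to
\eqref{qstrong}.

(iii) Equation \eqref{cybe} for \eqref{three} is a finite sum. So it holds in
the subring $k[[u,v]][u^{-1},v^{-1},(u+v)^{-1}]$ of $k((v))((u))$, where we may
substitute $u=u_i-u_j$, $v=u_j-u_l$. Hence the forms $\beta(u_i-u_j)$ are a
system of pairings over $F_n$, and $\fc_\tau=\fa^n_\bu$. Relation
\eqref{cross} can be solved for $yx$, because $B=\eps\ot\eps+O(h)$. So Theorem
\ref{core}(iv) says that $A(\fa^n_\bu)=A^n_\bu$. It remains to apply
Proposition \ref{compare}.

(iv) Use $R=k[\Sigma\setminus\Gamma]$ in place of $K$ in the definition of
$B$. Equation \eqref{cybe} for \eqref{three} is now an identity of rational
functions on $\Sigma\times\Sigma$. So the forms $\beta(z_i-z_j)$ are a system
of pairings over $k$, with quantization $B(z_i-z_j)$, and we conclude as in
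(iii).
\end{proof}

\begin{example}
The Lie bialgebras attached in Chapter 2 of \cite{EK3} to a rational,
trigonometric or elliptic classical r-matrix and $n$ punctures are of the form
$\fa_\bz$. So (iv) is the reduction to one puncture mentioned in the
Introduction. The explicit models for one puncture, by Yangians and R-matrix
algebras (\cite{EK3}, Chapter 3), are a separate matter, and we do not revisit
them.
\end{example}

\subsection{Nondegeneracy}

Let $\fn\subset\fa$ be the left kernel of $\beta$, and $N\subset\fa_K$ the
left kernel of its $K$-bilinear extension.

\begin{lemma}\label{kernel}
$N=\fn\ot K$.
\end{lemma}

\begin{proof}
By \eqref{shift}, $\frac{d}{du}\beta(x,y)=-\beta(x,\partial y)$. So $N$ is
stable under $1\ot\frac d{du}$. For a finite dimensional $V\subset\fa$, take
the reduced echelon basis of $N\cap(V\ot K)$ with respect to a basis of $V$.
The derivative of a basis vector lies in this space and has zero pivot
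coordinates. So it vanishes, and the basis lies in $\fn$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
By \eqref{pair}, $N$ is an ideal and a coideal of $\fa_K$. By universality,
$B$ factors through $A(\fa_K/N)$ in its first argument. So $\fn\subset A$ lies
in the left kernel of $B$, and $B$ is degenerate if $\beta$ is.

Now let $\fn=0$ and $0\ne f\in A$. Dividing by a power of $h$, we may assume
that $f\not\equiv0$ modulo $h$. Let $P\in S^j\fa$ be the lowest homogeneous
term of $f$ modulo $h$, viewed as a polynomial on $\fa_K^*$. For
$y^1,\dots,y^j\in\fa\subset A$ put $\xi_i=\beta(\cdot,y^i)\in\fa_K^*$. By
\eqref{hex} and \eqref{limit},
\[
 B(f,y^j\cdots y^1)=B(f_1,y^1)\cdots B(f_j,y^j)
 =h^j\,\partial_{\xi_1}\cdots\partial_{\xi_j}P+O(h^{j+1}),
\]
where $\partial_\xi$ is the directional derivative. By Lemma \ref{kernel},
$N=0$, so the functionals $\beta(\cdot,y)$ span the dual of any finite
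dimensional subspace of $\fa_K$. Hence the right side is nonzero for suitable
$y^i$.
\end{proof}

\appendix
\renewcommand{\thesection}{A}
\section{Comparison with the functor $U_h$}

Here we prove Proposition \ref{compare}. We write $\cO$ for $\cO_0$.

We first recall the definition of $U_h(\fc)$ (\cite{EK1}, Chapters 8, 9;
\cite{EK2}, Section 1.4). Let $M=U(\fc)$ be the dimodule freely generated by a
$\fg$-invariant vector $v$. Every $y\in I(V)$ equals $\hat y(v)$ for a unique
morphism $\hat y:M\to V$. Let $\Delta_M:M\to M\ot M$ be the morphism with
$\Delta_Mv=v\ot v$. Denote by $\gamma_i$ the braiding of the factors $i$ and
$i+1$, and by $m_j$ the product of the first $j$ factors $\cO$. Then
$U_h(\fc)=I(\cO\ot M)$, with
\[
 xy=m_2(1\ot\hat y)x,\qquad \Delta=J^{-1}(1\ot\Delta_M),\qquad
 J(x\ot y)=m_2\gamma_2(x\ot y).
\]
The map $\eps\ot1$ identifies it with $U(\fc)[[h]]$, as an algebra modulo $h$.
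In these terms $U_h$ acts on homomorphisms and derivations in the obvious way.

Define $\iota:A(\fc)=I(\cO\ot\cO)\to U_h(\fc)$ by
\[
 \iota(f)=m_2\gamma_2^2(f\ot v).
\]
This map preserves the unit and counit, and commutes with homomorphisms and
derivations of $\fc$. We use below the naturality of $\gamma$, and the
identities $m_j\gamma_i=m_j$ for $i<j$, which hold by Lemma \ref{comm}.

\smallskip\noindent\emph{Products.} We have
\begin{align*}
 \iota(f)\iota(g)&=m_4\,(\gamma_2\gamma_3\gamma_4^2\gamma_3\gamma_2)\,
   \gamma_4^2\,(f\ot g\ot v)
   =m_4\,\gamma_4^2\gamma_3\gamma_4^2\,\gamma_2\,(f\ot g\ot v),\\
 \iota(fg)&=m_4\,\gamma_4\gamma_3^2\gamma_4\,\gamma_2\,(f\ot g\ot v).
\end{align*}
These agree, because
$\gamma_4^2\gamma_3\gamma_4^2=\gamma_3\gamma_4\gamma_3^2\gamma_4$ in the braid
group.

\smallskip\noindent\emph{Coproducts.} Since $\gamma$ permutes invariants,
$f\ot v\ot g\ot v=\gamma_3\gamma_4(f\ot g\ot v\ot v)$. Hence
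\begin{align*}
 J(\iota f\ot\iota g)
 &=m_4\,\gamma_4\gamma_3\,\gamma_2^2\gamma_5^2\,\gamma_3\gamma_4\,
   (f\ot g\ot v\ot v)\\
 &=m_4\,\gamma_4\gamma_5^2(\gamma_3\gamma_2^2\gamma_3)\gamma_4\,
   (f\ot g\ot v\ot v)\\
 &=m_3\,\gamma_3\gamma_4^2\gamma_2^2\gamma_3\,(\kappa(f\ot g)\ot v\ot v).
\end{align*}
In the last step we multiplied the second and third strands first, as they run
in parallel. Now replace $f\ot g$ by $\Delta f$. The middle factor of
$\kappa\Delta f$ is $1$, so the second strand can be erased, and
\[
 J(\iota\ot\iota)\Delta f=m_2\,\gamma_2\gamma_3^2\gamma_2\,(f\ot v\ot v)
 =(1\ot\Delta_M)\iota(f).
\]
Thus $\iota$ is a homomorphism of Hopf algebras.

\smallskip\noindent\emph{Bijectivity.} Since $\gamma^2=e^{-h\Omega}$,
$\fg v=0$ and $\eps(\xi f)=-\xi(df)$, we have
\begin{equation}\label{first}
 \iota(f)=\eps(f)+h\,df+O(h^2)\qquad\text{in }U(\fc)[[h]].
\end{equation}
So $\iota(\fm)\subset hU_h(\fc)$, and $\iota$ extends to the QUE algebra of
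$A(\fc)$. For the zero twist, $\Omega$ lowers the degree by at most one.
Hence the product of $A(\fc)$ respects the filtration by degree plus order in
$h$. It follows that $\fm^j$ is topologically spanned by the elements
$h^le_{a_1}\cdots e_{a_i}$ with $a_1\le\dots\le a_i$ and $i+l\ge j$, where
$e_a$ is an ordered basis of $\fc$. So the ordered monomials in the $e_a/h$
form a topological basis of the QUE algebra of $A(\fc)$. By \eqref{first},
their images reduce modulo $h$ to the Poincar\'e--Birkhoff--Witt basis of
$U(\fc)$. Therefore the extension of $\iota$ is an isomorphism. \qed

\end{document}
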